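\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionprime}{Assumption 4$'$}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\aE}{\overline{\mathbb E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\bu}{{\mathbf u}}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the long run convergence of discrete-time
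McKean-Vlasov particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles in mean field interaction, updated in discrete time with
a vanishing step size. Bianchi, Hachem and Priser proved that, when time and $n$
grow at unrelated rates, the empirical measure of the trajectories approaches
the recurrent McKean-Vlasov distributions in time average. We give a short,
self-contained proof of their theorem. A pigeonhole argument shows that any
closed set in which the empirical measure spends a positive fraction of the time
contains a recurrent McKean-Vlasov distribution. The proof uses no limit in
distribution of random measures, no invariant measure, and no exchangeability
of the particles.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n$ and $d$ be positive integers, and write $[n]:=\{1,\dots,n\}$. We are
interested in $n$ random vectors of $\bR^d$, the \emph{particles}, which evolve by
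\begin{equation}\label{eq:main}
X_{k+1}^{i,n}=X_k^{i,n}+\gamma_{k+1}b(X_k^{i,n},\mu_k^n)
+\sqrt{2\gamma_{k+1}}\,\xi_{k+1}^{i,n}+\gamma_{k+1}\zeta_{k+1}^{i,n},
\qquad \mu_k^n:=\frac1n\sum_{i\in[n]}\delta_{X_k^{i,n}} .
\end{equation}
The steps $\gamma_k$ tend to zero, and the drift $b$ is continuous with linear
growth. Given the past, the noises $\xi^{i,n}_{k+1}$ are centered and
uncorrelated, while the perturbations $\zeta^{i,n}_{k+1}$ have an asymptotically
negligible mean. Put $\tau_k:=\gamma_1+\dots+\gamma_k$, and let $\bar X^{i,n}$ be
the path which equals $X^{i,n}_k$ at time $\tau_k$ and is affine on each
$[\tau_k,\tau_{k+1}]$. The empirical measure of these paths, and its shift by
$t\ge0$, are
\[
m^n:=\frac1n\sum_{i\in[n]}\delta_{\bar X^{i,n}},\qquad
\Phi_t(m^n)=\frac1n\sum_{i\in[n]}\delta_{\bar X^{i,n}_{t+\cdot}} .
\]
Our purpose is to simplify the proof of the following result of Bianchi, Hachem
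and Priser \cite[Th.~1]{BHP}, stated precisely as Th.~\ref{th:BC} below.
\smallskip

\noindent{\bf Main theorem (informal).} As $(t,n)\to(\infty,\infty)$, the average
over $s\in[0,t]$ of the Wasserstein distance from $\Phi_s(m^n)$ to the set of
recurrent McKean-Vlasov distributions tends to zero in probability.
\smallskip

McKean-Vlasov distributions are the solutions of the nonlinear martingale problem
associated with Eq.~\eqref{eq:main}. Such a solution is recurrent if its shifts
come back arbitrarily close to it at arbitrarily large times. No uniqueness is
assumed, either for this martingale problem or for its stationary solutions.
\smallskip

{\bf Contributions.} The proof in \cite[Sec.~5.1--5.3 and App.~A]{BHP} identifies
the limits in distribution of $\Phi_t(m^n)$. It then takes limits in distribution
of the random occupation measures of $s\mapsto\Phi_s(m^n)$, shows that they are
invariant, and applies the Poincar\'e recurrence theorem. We construct neither of
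these limits. We consider instead the upper density $D(F)$ of the expected time
that $\Phi_s(m^n)$ spends in a set $F$, and we show that
\begin{center}
\emph{a closed set $F$ with $D(F)>0$ contains a recurrent McKean-Vlasov
distribution.}
\end{center}
The theorem follows by taking for $F$ the set of measures at distance at least
$\varepsilon$ from the recurrent McKean-Vlasov distributions. The recurrent point
is the intersection of nested compact sets, produced by the pigeonhole principle.
As a result, there is no need to show that the Wasserstein space of paths is
Polish, nor that the McKean-Vlasov distributions form a closed set carrying a
continuous semi-flow.

The probabilistic estimates are also reduced, in three ways. First, we test the
martingale property on the time grid of the algorithm. The passage to continuous
time becomes one deterministic application of dominated convergence, and one
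Taylor inequality leaves three error terms. In \cite{BHP} there are eight, four
of which require a compactness argument. Second, compactness follows from
Markov's inequality for one explicit function of the path. This replaces the
tightness criteria based on intensity measures and the separate proof of uniform
integrability. Third, the moment bounds come from one recursion instead of three.

The theorem is obtained for the whole range $1\le p\le2$ of Wasserstein exponents
treated in \cite{BHP}, under the assumptions made there, from which
exchangeability can be removed. We do not revisit the results of \cite{BHP} on
global attractors and granular media.
\smallskip

{\bf About the literature.} The closest work is \cite{BHP}, which contains the
only earlier proof of the theorem that we know of. We keep two of its estimates:
the bound on the increments of the paths, obtained by separating drift from noise
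and using Burkholder's inequality, and the $O(1/n)$ bound on the variance of the
averaged noise. The use of a martingale problem to identify mean field limits is
classical, see \cite{Oel,Szn}. Functions with compact sublevel sets are a
standard way to prove tightness, see \cite{DE}.

The route from a stochastic algorithm to the Birkhoff center through invariant
measures is that of Bena\"im and Schreiber \cite{BS}. It was extended to dynamics
without uniqueness in \cite{FR}, and appears for stationary mean field models in
\cite{BLB}. The argument that we use in its place comes from topological
dynamics, and we claim no novelty for its principle. For a single orbit, the
points whose neighborhoods are all visited with positive upper density form
Hilmy's minimal center of attraction, see \cite{NS,Dai}. The same notion is called
the essential accumulation set in \cite{BPR}, and occurs in \cite{BHP} in a
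corollary of the main theorem. The pigeonhole step is Poincar\'e's argument
applied to densities, as in Furstenberg \cite{Fur}. Blokh and Fieldsteel
\cite{BF} characterize the sets of visiting times which force a compact set to
contain a recurrent point. Prop.~\ref{prop:rec} is a statement of this kind for a
family of random orbits, and we prove it in full.

\section{The setting}

\subsection{Notations}

An exponent $p\in[1,2]$ is fixed throughout. We set
\[
q:=2\ \text{ if } p<2,\qquad q:=4\ \text{ if } p=2,
\]
so that $q>p$. We write $\ps{\cdot,\cdot}$ and $\|\cdot\|$ for the Euclidean
product and norm, $H_\phi$ for the Hessian of $\phi$, and
$\kappa_r(\mu):=\int\|x\|^rd\mu(x)$. The space $\cC:=C([0,\infty),\bR^d)$ carries
the topology of locally uniform convergence, and $\cC_T:=C([0,T],\bR^d)$ the
supremum norm. For $x\in\cC$, let
\[
\Theta_tx:=x_{t+\cdot}\,,\qquad
[x]:=\sup_{0\le u<v\le1}\frac{\|x_v-x_u\|}{(v-u)^{1/5}} .
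\]
The notation $(t,n)\to(\infty,\infty)$ means $\min(t,n)\to\infty$. Given random
variables $Z^1,\dots,Z^n$ on $(\Omega,\cF,\bP)$, we put
$\aE Z^i:=\frac1n\sum_i\bE Z^i$. This is the expectation on $\Omega\times[n]$
when the label $i$ is drawn uniformly. The constants $c,C>0$ may change from line
to line, but never depend on $i,k,n$ or $t$.

Besides the theorems of Arzel\`a-Ascoli and Prokhorov and Skorokhod's
representation theorem \cite{Bil}, we use two classical inequalities.
\begin{itemize}
\item \emph{Burkholder} \cite[Th.~2.10]{HH}. A finite sequence $(Z_k)$ of
martingale increments in $\bR^d$ satisfies
$\bE\|\sum_kZ_k\|^4\le C\,\bE(\sum_k\|Z_k\|^2)^2$, where $C$ depends only on $d$.
\item \emph{Kolmogorov} \cite[Ch.~I, Th.~2.1 and its proof]{RY}. Let
$r\in\{2,4\}$. If a continuous process $Z$ in $\bR^d$ satisfies
$\bE\|Z_v-Z_u\|^r\le a(v-u)^2$ for $0\le u<v\le1$, then $\bE([Z]^r)\le Ca$, where
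$C$ depends only on $r$. (Any H\"older exponent below $1/r$ would do.)
\end{itemize}

\subsection{Spaces of probability measures}\label{sec:space}

For a separable Banach space $E$, let $\cP_p(E)$ be the set of Borel probability
measures on $E$ with a finite $p$-th moment. It carries the Wasserstein distance
$W_p(\mu,\nu):=\inf(\bE\|Y-Y'\|^p)^{1/p}$, the infimum being over all pairs with
$Y\sim\mu$ and $Y'\sim\nu$. Convergence for $W_p$ is equivalent to weak
convergence together with uniform integrability of $\|\cdot\|^p$
\cite[Def.~6.8 and Th.~6.9]{Vil}.

For a probability measure $\rho$ on $\cC$, denote by $\rho_t$ its marginal at
time $t$, and by $\rho|_T$ its image in $\cC_T$ under restriction. Let
$\cP_p(\cC)$ consist of the $\rho$ such that $\rho|_T\in\cP_p(\cC_T)$ for all
$T$, with the distance
\[
\sW_p(\rho,\nu):=\sum_{T=1}^\infty2^{-T}\bigl(1\wedge W_p(\rho|_T,\nu|_T)\bigr)\le1 .
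\]
A sequence converges for $\sW_p$ exactly when all its restrictions converge for
$W_p$.

\subsection{Spaces of McKean-Vlasov measures}

\begin{assumption}\label{hyp:b}
The maps $b:\bR^d\times\cP_p(\bR^d)\to\bR^d$ and
$\sigma:\bR^d\times\cP_p(\bR^d)\to\bR^{d\times d'}$ are continuous, $\sigma$ is
bounded, and $\|b(x,\mu)\|\le C(1+\|x\|+\kappa_1(\mu))$ for all $x,\mu$.
\end{assumption}
For $\phi\in C_c^2(\bR^d,\bR)$, set
\[
L(\mu)(\phi)(x):=\ps{b(x,\mu),\nabla\phi(x)}
+\tr\bigl(\sigma(x,\mu)^TH_\phi(x)\sigma(x,\mu)\bigr).
\]
This is a continuous function of $(x,\mu)$. If $\phi$ is supported in
$\{\|x\|\le R\}$, then
\begin{equation}\label{eq:Lbound}
|L(\mu)(\phi)(x)|\le C_R\,\|\phi\|_{C^2}\,(1+\kappa_1(\mu)).
\end{equation}
\begin{definition}
A measure $\rho\in\cP_p(\cC)$ is a \emph{McKean-Vlasov distribution} if the
process $\phi(x_t)-\int_0^tL(\rho_u)(\phi)(x_u)du$ is a martingale under $\rho$,
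in the canonical filtration of $\cC$, for all $\phi\in C_c^2(\bR^d,\bR)$. These
measures form the set $\sV_p$.
\end{definition}

\subsection{Dynamical systems}

For $\rho\in\cP_p(\cC)$, let $\Phi_t(\rho)$ be the image of $\rho$ under
$\Theta_t$. Clearly $\Phi_{t+s}=\Phi_t\circ\Phi_s$. Each $\Phi_t$ is continuous on
$\cP_p(\cC)$, because
$W_p(\Phi_t(\rho)|_T,\Phi_t(\nu)|_T)\le W_p(\rho|_{T'},\nu|_{T'})$ for
$T'\ge T+t$.
\begin{definition}
A measure $\rho$ is \emph{recurrent} if $\Phi_{t_j}(\rho)\to\rho$ along some
sequence $t_j\to\infty$. The \emph{Birkhoff center} $\BC_p$ is the closure of the
set of recurrent elements of $\sV_p$.
\end{definition}
Whether this closure is taken in $\sV_p$ or in $\cP_p(\cC)$ has no effect on the
distance $\sW_p(\cdot,\BC_p)$.

\section{Main results}\label{sec:main}

\subsection{Interpolated process and its localization}

For each $n$, let $(\cF_k^n)_{k\in\bN}$ be a filtration such that the $X_0^{i,n}$
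are $\cF_0^n$-measurable and the sequences $(\xi^{i,n}_k)_k$ and
$(\zeta^{i,n}_k)_k$ are adapted.

\begin{assumption}\label{hyp:gamma}
The steps $\gamma_k\ge0$ are deterministic, $\gamma_k\to0$, and $\tau_k\to\infty$.
\end{assumption}
If $\gamma_{k+1}=0$ then $X^{i,n}_{k+1}=X^{i,n}_k$, so the paths $\bar X^{i,n}$
are well defined elements of $\cC$.

\begin{assumption}\label{hyp:algo}
The noises satisfy the two conditions below.
\begin{enumerate}[i)]
\item $\sup_{i,k,n}\bE\|\xi_k^{i,n}\|^4<\infty$,
$\ \bE[\xi_{k+1}^{i,n}\,|\,\cF_k^n]=0$, and
\[
\bE\bigl[\xi_{k+1}^{i,n}(\xi_{k+1}^{j,n})^T\,|\,\cF_k^n\bigr]
=(\sigma\sigma^T)(X_k^{i,n},\mu_k^n)\,\mathbf 1_{i=j}.
\]
\item The $\zeta^{i,n}_k$ are integrable, and
$\varepsilon_k^n:=\aE\bigl\|\bE[\zeta_{k+1}^{i,n}\,|\,\cF_k^n]\bigr\|\to0$ as
$(k,n)\to(\infty,\infty)$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{hyp:moment}
We have $\sup_{i,k,n}\bE(\|X_0^{i,n}\|^2+\|\zeta_k^{i,n}\|^2)<\infty$ and, for all
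$\mu\in\cP_2(\bR^d)$,
\begin{equation}\label{eq:dis1}
\int\ps{x,b(x,\mu)}d\mu(x)\le-c\kappa_2(\mu)+C .
\end{equation}
\end{assumption}

\begin{assumptionprime}
We have $\sup_{i,k,n}\bE(\|X_0^{i,n}\|^4+\|\zeta_k^{i,n}\|^4)<\infty$ and, for all
$\mu\in\cP_4(\bR^d)$,
\begin{equation}\label{eq:dis2}
\int\ps{x,b(x,\mu)}\|x\|^2d\mu(x)\le-c\kappa_4(\mu)
+C(1+\kappa_2(\mu))\bigl(1+\sqrt{\kappa_4(\mu)}\bigr).
\end{equation}
\end{assumptionprime}

From now on, Assumptions~\ref{hyp:b}--\ref{hyp:moment} are in force, together
with Assumption~4$'$ when $p=2$.

\begin{remark}
These conditions follow from those of \cite{BHP}. There, the triples
$(X_0^{i,n},(\xi^{i,n}_k)_k,(\zeta^{i,n}_k)_k)$, $i\in[n]$, are exchangeable, and
the conditions on moments and conditional means are stated for $i=1$. By the tower
property and Jensen's inequality, the hypotheses remain true for the filtration
generated by the initial positions and the noises. This filtration is unchanged
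by relabeling, so exchangeability extends the conditions to every $i$.
\end{remark}

The dynamics \eqref{eq:main} enters the proof only through the next two
propositions.

\begin{prop}\label{prop:tight}
For each $\varepsilon>0$, there is a compact set $\cK\subset\cP_p(\cC)$ such that
$\bP(\Phi_t(m^n)\notin\cK)\le\varepsilon$ for all $t$ and $n$.
\end{prop}
\begin{proof}
See Sec.~\ref{sec:tight}.
\end{proof}

\begin{prop}\label{prop:avoid}
Each $\rho\in\cP_p(\cC)\setminus\sV_p$ has an open neighborhood $U$ such that
$\bP(\Phi_t(m^n)\in U)\to0$ as $(t,n)\to(\infty,\infty)$.
\end{prop}
\begin{proof}
See Sec.~\ref{sec:avoid}.
\end{proof}

\subsection{Ergodic convergence}

The measure $\Phi_s(m^n)$ is a continuous function of
$(s,\bar X^{1,n},\dots,\bar X^{n,n})$, hence is jointly measurable in
$(s,\omega)$. For a Borel set $A\subset\cP_p(\cC)$, we can thus define
\[
D_t^n(A):=\frac1t\int_0^t\bP(\Phi_s(m^n)\in A)\,ds,\qquad
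D(A):=\limsup_{(t,n)\to(\infty,\infty)}D_t^n(A).
\]
We call $D(A)$ the \emph{density} of $A$.

\begin{prop}\label{prop:rec}
Every closed set $F\subset\cP_p(\cC)$ with $D(F)>0$ contains a recurrent element
of $\sV_p$.
\end{prop}
\begin{proof}
See Sec.~\ref{sec:rec}.
\end{proof}

\begin{theorem}[{\cite[Th.~1]{BHP}}]\label{th:BC}
Let $1\le p\le2$. Suppose Assumptions~\ref{hyp:b}--\ref{hyp:moment} and, if
$p=2$, Assumption~4$\,'$. Then $\BC_p\neq\emptyset$, and
\[
\frac1t\int_0^t\sW_p(\Phi_s(m^n),\BC_p)\,ds
\xrightarrow[(t,n)\to(\infty,\infty)]{}0
\]
in $L^1$, hence in probability.
\end{theorem}
\begin{proof}
The whole space has density one, so $\BC_p\ne\emptyset$ by Prop.~\ref{prop:rec}.
For $\varepsilon>0$, the closed set $F:=\{\rho:\sW_p(\rho,\BC_p)\ge\varepsilon\}$
contains no recurrent element of $\sV_p$, so $D(F)=0$ by the same proposition.
Since $\sW_p\le1$, the expectation of the time average is at most
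$\varepsilon+D_t^n(F)$, which tends to $\varepsilon$.
\end{proof}

\section{Proofs of Sec.~\ref{sec:main}}

We drop the superscript $n$ from $X$, $\bar X$, $\xi$, $\zeta$, $\mu$ and $\cF$.
In a computation about the step from $k$ to $k+1$, we write $\gamma$ for
$\gamma_{k+1}$. Note that the steps are bounded.

\subsection{Proof of Prop.~\ref{prop:tight}}\label{sec:tight}

\begin{lemma}\label{lem:moment}
We have $\sup_{k,n}\aE\|X_k^i\|^q<\infty$ and
$\sup_{k,n}\aE\|b(X_k^i,\mu_k)+\zeta_{k+1}^i\|^q<\infty$.
\end{lemma}
\begin{proof}
For $x\in(\bR^d)^n$ with empirical measure $\mu$, put
$|x|:=\kappa_q(\mu)^{1/q}$ and $B(x):=(b(x^i,\mu))_{i\in[n]}$. Then $|\cdot|$ is a
norm, and $|B(x)|\le C(1+|x|)$ by Assumption~\ref{hyp:b}. It is therefore enough
to prove the first bound. Writing $\kappa_r$ for $\kappa_r(\mu)$, define
\[
V(x):=\kappa_2\ \text{ if } q=2,\qquad
V(x):=\kappa_4+a\kappa_2^2\ \text{ if } q=4 .
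\]
We can choose $a>0$, independently of $n$, so that the differential $V'$ satisfies
\begin{equation}\label{eq:drift}
V'(x)B(x)\le-c|x|^q+C .
\end{equation}
For $q=2$, this is Eq.~\eqref{eq:dis1}. For $q=4$, Young's inequality bounds the
right-hand side of Eq.~\eqref{eq:dis2} by $-\frac c2\kappa_4+C_1(1+\kappa_2^2)$
for some $C_1>0$. With Eq.~\eqref{eq:dis1}, this gives
\[
\tfrac14V'(x)B(x)=\int(\|y\|^2+a\kappa_2)\ps{y,b(y,\mu)}d\mu(y)
\le-\tfrac c2\kappa_4+C_1(1+\kappa_2^2)+a\kappa_2(C-c\kappa_2),
\]
and the sum of the last two terms is bounded above if $a=2C_1/c$.

Next, $V$ is the restriction to the diagonal of a $q$-linear form, namely
\[
\frac1n\sum_i\ps{x^i,y^i}\qquad\text{or}\qquad
\frac1n\sum_i\ps{x^i,y^i}\ps{z^i,w^i}
+\frac a{n^2}\sum_{i,j}\ps{x^i,y^i}\ps{z^j,w^j}.
\]
By H\"older's inequality, this form has norm at most $1+a$ for $|\cdot|$. Hence
$|x|^q\le V(x)\le C|x|^q$, and expanding $V(x+y)$ gives
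\begin{equation}\label{eq:expand}
|V'(x)y|\le C|x|^{q-1}|y|,\qquad
V(x+y)\le V(x)+V'(x)y+C\bigl(|x|^{q-2}|y|^2+|y|^q\bigr).
\end{equation}

Let $X_k:=(X_k^i)_{i\in[n]}$, $v_k:=\bE V(X_k)$ and $w_k:=(\bE|X_k|^q)^{1/q}$. By
Eq.~\eqref{eq:main},
\[
(\bE|X_{k+1}-X_k|^q)^{1/q}\le C(\gamma w_k+\sqrt\gamma).
\]
By induction, $\sup_nw_k<\infty$ for each fixed $k$. Apply
Eq.~\eqref{eq:expand} to $x=X_k$ and $y=X_{k+1}-X_k$, and take expectations. The
term $V'(X_k)\xi_{k+1}$ is centered, so Eq.~\eqref{eq:drift} and H\"older's
inequality yield
\begin{align*}
v_{k+1}-v_k&\le\gamma(C-cw_k^q)+C\gamma w_k^{q-1}
+Cw_k^{q-2}(\gamma w_k+\sqrt\gamma)^2+C(\gamma w_k+\sqrt\gamma)^q\\
&\le\gamma\bigl(-(c-C\gamma)w_k^q+C(1+w_k^{q-1})\bigr).
\end{align*}
Since $\gamma\to0$ and $v_k\le Cw_k^q$, Young's inequality provides constants
$c',C'>0$ and an index $k_*$, all independent of $n$, such that for $k\ge k_*$ we
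have $c'\gamma\le1$ and
\[
v_{k+1}\le(1-c'\gamma)v_k+C'\gamma\le\max(v_k,C'/c').
\]
Thus $v_k\le\max(v_0,\dots,v_{k_*},C'/c')$, which is bounded in $n$.
\end{proof}

For $x\in\cC$ and $R>0$, define
\[
N(x):=\|x_0\|+[x],\qquad \Psi(x):=\sum_{l=0}^\infty2^{-l}N(\Theta_lx)^q,\qquad
\cK_R:=\Bigl\{\rho\in\cP_p(\cC):\int\Psi\,d\rho\le R\Bigr\}.
\]
The set $\cK_R$ is compact. Indeed, $\Psi$ is lower semicontinuous, and its
sublevel sets are compact by the Arzel\`a-Ascoli theorem. By Markov's inequality
and Prokhorov's theorem, any sequence in $\cK_R$ has a subsequence converging
weakly to some $\rho$, and $\int\Psi d\rho\le R$ by lower semicontinuity.
Moreover, $\sup_{u\le T}\|x_u\|^q\le2^T\Psi(x)$ for every integer $T\ge1$. As
$q>p$, this shows that $\rho\in\cK_R$, and that $\sup_{u\le T}\|x_u\|^p$ is
uniformly integrable along the subsequence. The latter therefore converges for
$\sW_p$, by Sec.~\ref{sec:space}.

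By Markov's inequality,
$\bP(\Phi_t(m^n)\notin\cK_R)\le R^{-1}\aE\,\Psi(\Theta_t\bar X^i)$. So it only
remains to check that
\begin{equation}\label{eq:holder}
\sup_{t,n}\aE\,N(\Theta_t\bar X^i)^q<\infty .
\end{equation}
Since $\bar X^i_t$ is a convex combination of two iterates,
$\aE\|\bar X^i_t\|^q\le C$ by Lem.~\ref{lem:moment}. For $u<v$, let $\lambda_k$
be the length of $[u,v]\cap[\tau_k,\tau_{k+1}]$, so that
$\lambda_k\le\gamma_{k+1}$ and $\sum_k\lambda_k=v-u$. Split the path into its
drift and noise parts, $\bar X^i=X^i_0+P^i+M^i$, where
\[
P^i_v-P^i_u=\sum_k\lambda_k\bigl(b(X_k^i,\mu_k)+\zeta_{k+1}^i\bigr),\qquad
M^i_v-M^i_u=\sum_{k:\lambda_k>0}\lambda_k\sqrt{2/\gamma_{k+1}}\;\xi_{k+1}^i .
\]
Lem.~\ref{lem:moment} and the inequalities of Jensen and Burkholder give
\[
\aE\|P^i_v-P^i_u\|^q\le C(v-u)^q,\qquad
\aE\|M^i_v-M^i_u\|^4\le C\,\aE\Bigl(\sum_k\lambda_k\|\xi^i_{k+1}\|^2\Bigr)^2
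\le C(v-u)^2 .
\]
By Kolmogorov's inequality on $\Omega\times[n]$, both $\aE([\Theta_tP^i]^q)$ and
$\aE([\Theta_tM^i]^4)$ are bounded in $t$ and $n$. This proves
Eq.~\eqref{eq:holder}, and Prop.~\ref{prop:tight}. \qed

\subsection{Proof of Prop.~\ref{prop:avoid}}\label{sec:avoid}

Let $\rho\notin\sV_p$. By Eq.~\eqref{eq:Lbound} and mollification, the martingale
property already fails for some $\phi\in C_c^\infty(\bR^d,\bR)$. Bounded
continuous functions determine finite signed measures on $\cC_s$. Hence there are
times $s<s'$ and a continuous function $h:\cC_s\to[-1,1]$ such that
\[
G:=\int\Bigl(\phi(x_{s'})-\phi(x_s)-\int_s^{s'}L(\rho_v)(\phi)(x_v)dv\Bigr)
h(x)\,d\rho(x)\neq0,
\]
where $h$ is applied to the restriction of $x$ to $[0,s]$. Constants may now
depend on $\phi$, $s$ and $s'$.

For $\delta\in(0,1]$, a \emph{$\delta$-grid} is a finite sequence
$\bu=(u_0\le\dots\le u_r)$ with steps at most $\delta$, such that
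$u_0\in[s,s+\delta]$ and $u_r\in[s',s'+\delta]$. The discrete counterpart of $G$
is defined, for $\nu\in\cP_p(\cC)$, by
\[
G_\bu(\nu):=\int\sum_{l=0}^{r-1}\Bigl(\phi(x_{u_{l+1}})-\phi(x_{u_l})
-(u_{l+1}-u_l)L(\nu_{u_l})(\phi)(x_{u_l})\Bigr)h(x)\,d\nu(x).
\]
We show that $G_\bu$ stays away from zero near $\rho$, and then that it is small
at $\Phi_t(m^n)$.

\begin{lemma}\label{lem:grid}
There exist $\delta\in(0,1]$ and an open neighborhood $U$ of $\rho$ such that
$|G_\bu(\nu)|\ge|G|/2$ for all $\nu\in U$ and all $\delta$-grids $\bu$.
\end{lemma}
\begin{proof}
It suffices to show that $G_{\bu^j}(\nu^j)\to G$ whenever $\nu^j\to\rho$ and
$\bu^j$ is a $\delta_j$-grid with $\delta_j\to0$. Fix an integer $T\ge s'+1$. By
Skorokhod's theorem, there are random paths $Y^j\sim\nu^j|_T$ and $Y\sim\rho|_T$
such that $Y^j\to Y$ in $\cC_T$ almost surely. Let $s_j$ and $s'_j$ be the
endpoints of $\bu^j$, and let $\pi_j(v)$ be the last point of $\bu^j$ not
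exceeding $v$. Then
\[
G_{\bu^j}(\nu^j)=\bE\Bigl[\Bigl(\phi(Y^j_{s'_j})-\phi(Y^j_{s_j})
-\int_{s_j}^{s'_j}L(\nu^j_{\pi_j(v)})(\phi)(Y^j_{\pi_j(v)})dv\Bigr)h(Y^j)\Bigr].
\]
Here $s_j\to s$, $s_j'\to s'$, and $\pi_j(v)\to v$ for $v\in(s,s')$. Whenever
$v_j\to v$ in $[0,T]$, we have $Y^j_{v_j}\to Y_v$ and
\[
W_p(\nu^j_{v_j},\rho_v)\le W_p(\nu^j|_T,\rho|_T)
+(\bE\|Y_{v_j}-Y_v\|^p)^{1/p}\to0 .
\]
So the integrands converge pointwise to those defining $G$. They are uniformly
bounded by Eq.~\eqref{eq:Lbound}, since $\kappa_1(\nu^j_v)$ is bounded in $j$ and
$v\le T$. Dominated convergence concludes.
\end{proof}

Let $k_0$ and $k_1$ be the first indices such that $\tau_{k_0}\ge t+s$ and
$\tau_{k_1}\ge t+s'$. Since $k_0\to\infty$ with $t$, the numbers
\[
\bar\gamma:=\sup_{k\ge k_0}\gamma_k,\qquad
\bar\varepsilon:=\sup_{k\ge k_0}\varepsilon_k^n
\]
tend to zero as $(t,n)\to(\infty,\infty)$. Take $t>0$ so large that
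$\bar\gamma\le\delta$. Then $\bu:=(\tau_k-t)_{k_0\le k\le k_1}$ is a
$\delta$-grid, and
\[
G_\bu(\Phi_t(m^n))=\frac1n\sum_{i,k}h^iZ_k^i,\qquad
Z_k^i:=\phi(X_{k+1}^i)-\phi(X_k^i)-\gamma_{k+1}L(\mu_k)(\phi)(X_k^i),
\]
where $h^i:=h(\Theta_t\bar X^i)$ is $\cF_{k_0}$-measurable and $|h^i|\le1$. Here
and below, $k$ runs from $k_0$ to $k_1-1$, so that $\sum_k\gamma_{k+1}\le s'-s+1$.

Expanding $\phi$ to first order at $x+z$, and then to second order at $x$, we get
for all $x,y,z\in\bR^d$
\[
\bigl|\phi(x+y+z)-\phi(x)-\ps{\nabla\phi(x),y+z}-\tfrac12z^TH_\phi(x)z\bigr|
\le C\bigl(\|y\|^2+\|y\|\|z\|+\|z\|^3\bigr).
\]
Take $x=X_k^i$, $y=\gamma(b(X_k^i,\mu_k)+\zeta_{k+1}^i)$ and
$z=\sqrt{2\gamma}\,\xi_{k+1}^i$. By Lem.~\ref{lem:moment}, the right-hand side has
mean at most $C\gamma^{3/2}$ under $\aE$. Consequently,
\[
Z_k^i=\sqrt{2\gamma}\,\alpha_k^i+\gamma\,\eta_k^i+R_k^i,\qquad
\aE|R_k^i|\le C\gamma(\sqrt\gamma+\varepsilon_k^n),
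\]
where $R_k^i$ is the Taylor remainder plus
$\gamma\ps{\nabla\phi(X_k^i),\bE[\zeta_{k+1}^i|\cF_k]}$, and
\begin{align*}
\alpha_k^i&:=\ps{\nabla\phi(X_k^i),\xi_{k+1}^i},\\
\eta_k^i&:=\ps{\nabla\phi(X_k^i),\zeta_{k+1}^i-\bE[\zeta_{k+1}^i|\cF_k]}
+\tr\Bigl(H_\phi(X_k^i)\bigl(\xi_{k+1}^i(\xi_{k+1}^i)^T
-(\sigma\sigma^T)(X_k^i,\mu_k)\bigr)\Bigr).
\end{align*}
By Assumptions~\ref{hyp:algo} and~\ref{hyp:moment}, $h^i\alpha_k^i$ and
$h^i\eta_k^i$ are bounded in $L^2$, $\cF_{k+1}$-measurable, and centered given
$\cF_k$. They are therefore orthogonal for distinct values of $k$. The
$h^i\alpha_k^i$ are also orthogonal for distinct values of $i$, by
Assumption~\ref{hyp:algo}--i). Hence
\[
\bE\Bigl(\frac1n\sum_{i,k}\sqrt{2\gamma_{k+1}}\,h^i\alpha_k^i\Bigr)^2\le\frac Cn,
\qquad
\aE\Bigl(\sum_k\gamma_{k+1}h^i\eta_k^i\Bigr)^2\le C\bar\gamma,
\qquad
\aE\sum_k|R_k^i|\le C(\sqrt{\bar\gamma}+\bar\varepsilon).
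\]
By Lem.~\ref{lem:grid} and Markov's inequality,
\[
\bP(\Phi_t(m^n)\in U)\le\frac2{|G|}\,\bE|G_\bu(\Phi_t(m^n))|
\le\frac C{|G|}\Bigl(\frac1{\sqrt n}+\sqrt{\bar\gamma}+\bar\varepsilon\Bigr),
\]
which tends to zero as $(t,n)\to(\infty,\infty)$. \qed

\subsection{Proof of Prop.~\ref{prop:rec}}\label{sec:rec}

Each $D_t^n$ is a probability measure, so $D$ is monotone and finitely
subadditive. Moreover, replacing $A$ by $\Phi_l^{-1}(A)$ in the definition of
$D_t^n$ only translates the interval of integration by $l$. Thus
\begin{equation}\label{eq:shift}
|D_t^n(\Phi_l^{-1}(A))-D_t^n(A)|\le l/t .
\end{equation}

\begin{lemma}\label{lem:pigeon}
If $D(A)>0$, then $D(A\cap\Phi_l^{-1}(A))>0$ for arbitrarily large integers $l$.
\end{lemma}
\begin{proof}
Suppose that this density vanishes for all integers $l\ge j$, where $j\ge1$. Put
$A_a:=\Phi_{aj}^{-1}(A)$ for $a\in\bN$. For $a<a'$, the set
$A_a\cap A_{a'}=\Phi_{aj}^{-1}\bigl(A\cap\Phi_{(a'-a)j}^{-1}(A)\bigr)$ has density
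zero by Eq.~\eqref{eq:shift}. Using Eq.~\eqref{eq:shift} again, we obtain for each
fixed $r$, as $(t,n)\to(\infty,\infty)$,
\[
1\ge D_t^n\Bigl(\bigcup_{a=1}^rA_a\Bigr)
\ge\sum_{a=1}^rD_t^n(A_a)-\sum_{1\le a<a'\le r}D_t^n(A_a\cap A_{a'})
=rD_t^n(A)+o(1).
\]
Hence $D(A)\le1/r$ for all $r$, a contradiction.
\end{proof}

Let $F$ be closed with $D(F)>0$. By Prop.~\ref{prop:tight}, there is a compact set
$\cK$ whose complement has density less than $D(F)$. Then $F_0:=F\cap\cK$ is
compact and has positive density.

Suppose that $j\ge1$ and that $F_{j-1}$ is a compact set of positive density. By
Lem.~\ref{lem:pigeon}, the compact set $F_{j-1}\cap\Phi_{l_j}^{-1}(F_{j-1})$ has
positive density for some $l_j\ge j$. It is a finite union of compact sets of
diameter at most $1/j$. One of these has positive density, and we call it $F_j$.
By construction,
\[
F_j\subset F_{j-1},\qquad \Phi_{l_j}(F_j)\subset F_{j-1}.
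\]
These nonempty nested compact sets have a common point $\rho\in F$.

Both $\rho$ and $\Phi_{l_j}(\rho)$ lie in $F_{j-1}$, whose diameter tends to zero.
So $\rho$ is recurrent. If $\rho$ were not in $\sV_p$, the neighborhood $U$ given
by Prop.~\ref{prop:avoid} would have density zero, by Ces\`aro averaging. But $U$
contains $F_j$ for large $j$, and $D(F_j)>0$. Hence $\rho\in\sV_p$. \qed

\begin{remark}
The proof also covers the variant in \cite[Rem.~2]{BHP}, where the stability of
the iterates is assumed instead of Assumptions~\ref{hyp:moment} and~4$\,'$. For
$p<2$, the hypothesis is that $X^i_k$ and $\zeta^i_k$ are bounded in $L^2$, and
Lem.~\ref{lem:moment} is then immediate. For $p=2$, the hypothesis is that
$\|X^i_k\|^2$ and $\|\zeta^i_k\|^2$ are uniformly integrable. With the weights
$\lambda_k$ of the interval $[t,t+1]$, we have
$[\Theta_tP^i]^2\le\sum_k\lambda_k\|b(X^i_k,\mu_k)+\zeta^i_{k+1}\|^2$. Convex
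combinations preserve uniform integrability, so the variables
$N(\Theta_t\bar X^i)^2$ are uniformly integrable. By de la Vall\'ee Poussin's
criterion, $\sup_{t,n}\aE\,g(N(\Theta_t\bar X^i))<\infty$ for some continuous
nondecreasing $g\ge0$ with $g(r)/r^2\to\infty$. It then suffices to replace $N^q$
by $g(N)$ in the definition of $\Psi$, since Sec.~\ref{sec:avoid} uses only second
moments of $X^i_k$ and $\zeta^i_k$.
\end{remark}

\end{document}
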